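\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,array}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{dfn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BRR}{\mathcal{B_{RR}}}
\newcommand{\push}{\texttt{PUSH}}
\newcommand{\pull}{\texttt{PULL}}
\newcommand{\ex}{\texttt{EXCHANGE}}

\title{Order Optimality of Algebraic Gossip from a Single-Edge Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Avin, Borokhovich,
Censor-Hillel and Lotker: on an $n$-node graph with diameter $D$ and maximum
degree $\Delta$, uniform algebraic gossip delivers $k$ messages to every node
within $O((k+\log n+D)\Delta)$ rounds with high probability. The original proof
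uses networks of queues. Haeupler's simplification uses the dual space, a
Chernoff bound and a union bound over all dual vectors. Our proof is one
inequality between the two endpoints of an edge, followed by an induction and
Markov's inequality. It gives $\lceil 8\Delta(k+D+3\ln n)\rceil$ rounds over
every finite field, in both synchronous and asynchronous time.

The same inequality gives the bound for the tree-based protocol TAG. We thereby
recover the optimal stopping times $\Theta(k+D)$ for synchronous uniform gossip
on bounded-degree graphs and $\Theta(n)$ for TAG with $k=\Omega(n)$.
\end{abstract}

\section{Introduction}

In the \emph{$k$-dissemination} problem, $k\le n$ messages are placed
arbitrarily on the $n$ nodes of a network, and every node has to learn all of
them. A packet has room for about one message. Forwarding the messages one after
another costs $k$ times as much as a single broadcast, so a good protocol must
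keep many of them moving at once.

A \emph{gossip} protocol tries to do this without coordination: whenever a node
wakes up, it calls one neighbor. In \emph{algebraic gossip}, the packets sent in
a call are random linear combinations of whatever their senders hold. Nobody
schedules the messages, and yet the cost of their number and the cost of the
distance they travel are added rather than multiplied. This is the main theorem
of Avin, Borokhovich, Censor-Hillel and Lotker \cite[Theorem~1]{ABCL}. Our aim is
to prove it with as few tools as possible. We first describe the proof and its
consequences, and then compare it with the earlier proofs.

\subsection{Overview of Our Results}

Fix one message. Give a node the potential $0$ if it can decode this message,
and $2^{-r}$ otherwise, where $r$ is the number of independent equations it
holds. Now consider neighbors $u$ and $v$. If $u$ has nothing new for $v$, then
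the potential of $v$ is already at most that of $u$. If $u$ has something new,
then a packet from $u$ is likely to halve the potential of $v$. Both cases
satisfy the same linear inequality, and iterating it proves the theorem.

This argument proves the full statement of \cite[Theorem~1]{ABCL}. It covers
every connected graph, every placement of the messages and both time models, and
its constant does not depend on the field size $q$. It also applies to the
protocol TAG of \cite{ABCL}, which runs algebraic gossip on a tree built by an
auxiliary protocol $\cS$. Table~\ref{tab:results} lists the bounds we obtain.
The asymptotic bounds in the table are those of \cite{ABCL}; our contribution is
the proof.

\renewcommand{\arraystretch}{1.25}
\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
Protocol & Setting & Synchronous & Asynchronous\\
\hline\hline
Uniform & any graph &
  \multicolumn{2}{c|}{$\lceil 8\Delta(k+D+3\ln n)\rceil$}\\
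\hline
Uniform & $\Delta=O(1)$ & $\Theta(k+D)$ & $O(k+D)$\\
\hline\hline
TAG & any graph &
  \multicolumn{2}{c|}{$t(\cS)+O(k+\log n+d(\cS))$}\\
\hline
TAG & any graph, $k=\Omega(n)$ & \multicolumn{2}{c|}{$\Theta(n)$}\\
\hline
\end{tabular}
\caption{Stopping times in rounds, with high probability and for every $q$. The
tree takes $t(\cS)$ rounds to build and has diameter $d(\cS)$.}
\label{tab:results}
\end{table}

\subsection{Related Work}

Deb, M\'edard and Choute \cite{DMC} introduced algebraic gossip and analyzed it
on the complete graph. The notion of a \emph{helpful} node and
Lemma~\ref{lem:helpful} below come from their work. Helpful packets were later
treated as customers in a queuing system, for example by Dikaliotis \emph{et
al.} \cite{DDHE} on line networks, and by Borokhovich, Avin and Lotker
\cite{BAL}, who obtained $O(n\Delta)$ rounds for $k=n$. The proof in \cite{ABCL}
continues this line. It reduces gossip to a tree of queues, passes to a line of
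queues through several stochastic comparisons, and applies Jackson's theorem.

The closest work to ours, and the simplest earlier proof we know, is Haeupler's
two-paragraph argument \cite[Theorem~1]{H12}, based on his projection analysis
\cite{H11}. There a node \emph{knows} a vector $\mu$ if it holds a coefficient
vector that is not orthogonal to $\mu$. One follows the front of this knowledge
along a shortest path, bounds its delay by a Chernoff bound, takes a union bound
over all $\mu$, and uses duality to turn knowledge of every nonzero $\mu$ into
decoding. The proof is stated for $q=2$ and synchronous time, and it adapts
readily to asynchronous time and to any fixed $q$. In general, however, the
union bound has about $q^k$ terms, so the argument gives $k\log q$ in place of
$k$. For $q\ge n^2$, a second proof in \cite{H12} combines the optimality theorem
of \cite{HKM} with a routing bound that is stated without proof. The same paper
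improves the term $\Delta D$ to $\min\{\Delta D,3n\}$; the appendix derives this
improvement from our inequality, for every $q$.

Our proof needs no dual vectors, no moving front and no concentration theorem.
The event whose probability we bound is simply that a given node cannot decode a
given message. There are only $nk$ such events, which is why the field size
drops out. Table~\ref{tab:compare} sets the proofs side by side.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||>{\raggedright\arraybackslash}p{6.1cm}|c|c|}
\hline
Proof & Tools & Events in union bound & Term in $k$\\
\hline\hline
\cite{ABCL} & reduction to queues, stochastic dominance, Jackson's theorem,
  tail bounds & $n$ & $\Delta k$\\
\hline
\cite[Thm.~1]{H12} & duality, a front moving along a path, Chernoff bound
  & $nq^k$ & $\Delta k\log q$\\
\hline
here & induction, Markov's inequality & $nk$ & $\Delta k$\\
\hline
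\end{tabular}
\caption{Three proofs of the bound for uniform gossip over $\F_q$. Each also
uses a form of Lemma~\ref{lem:helpful}.}
\label{tab:compare}
\end{table}

Two earlier ideas lie behind our potential. Deterministic pipelining arguments
show that a node holds either a given message or many others; see Topkis
\cite{Topkis} and the routing analysis in \cite[Theorem~3]{H12}. We encode this
alternative as an exponential moment, which is a standard device, with the rank
in place of the number of messages. Also, for $q=2$ a node of rank $r$ is
orthogonal to exactly $2^{k-r}$ vectors, so the quantity $2^{-r}$ is implicit in
the union bound of \cite{H11}. We have not seen the resulting inequality
\eqref{eq:edge} used before.

Section~\ref{sec:pre} fixes the model, and Section~\ref{sec:uniform} contains
the proof of the main theorem. Sections~\ref{sec:tag} and~\ref{sec:rr} apply it
to TAG. No outside result on gossip or network coding is assumed.

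\section{Preliminaries}\label{sec:pre}

Throughout, $G=(V,E)$ is a connected undirected graph with $n\ge2$ nodes and
diameter $D$. The degree of $v$ is $d_v$, and $\Delta=\max_v d_v$. An event holds
\emph{with high probability} if it fails with probability $O(1/n)$.

We use the two time models of \cite{ABCL}. In \emph{synchronous} time all nodes
wake up once per round, and what a node receives can be forwarded from the next
round on. In \emph{asynchronous} time a round consists of $n$ \emph{timeslots},
and in each timeslot an independent, uniformly random node wakes up. A node that
wakes up calls one neighbor. It then sends a packet (\push), receives one
(\pull), or does both (\ex). The default is \ex.

\begin{dfn}[Uniform and round-robin gossip]
In uniform gossip, each call goes to an independent, uniformly random neighbor of
the caller. In round-robin gossip, each node calls its neighbors in a fixed
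cyclic order.
\end{dfn}

\paragraph{Random Linear Network Coding (RLNC)}
The messages $x_1,\dots,x_k$, where $k\le n$, are vectors over $\F_q$, and each
starts at some node. A packet carries a combination $\sum_j a_jx_j$ together with
its coefficient vector $a\in\F_q^k$. We identify the packet with $a$, so that
$x_j$ itself is the unit vector $e_j$. Let $Y_v\subseteq\F_q^k$ be the span of
everything $v$ holds. The \emph{rank} of $v$ is $\dim Y_v$, and $v$ can decode
$x_j$ when $e_j\in Y_v$. The \emph{stopping time} is the first time at which
every node can decode every message.

In \emph{algebraic gossip}, a node $u$ forms each outgoing packet by combining
its stored vectors with fresh, independent, uniform coefficients. The packet is
therefore a uniformly random element of $Y_u$.

\begin{dfn}[Helpful node]
A node $u$ is helpful to a node $v$ if $Y_u\not\subseteq Y_v$.
\end{dfn}

\begin{lemma}[\cite{DMC}]\label{lem:helpful}
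If $A\not\subseteq B$ are subspaces of $\F_q^k$, then a uniformly random element
of $A$ lies outside $B$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
$A\cap B$ is a proper subspace of $A$, so $|A\cap B|\le|A|/q\le|A|/2$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-dissemination with Uniform Algebraic Gossip}
\label{sec:uniform}

This section proves the main theorem of \cite{ABCL} in the following explicit
form.

\begin{theorem}\label{thm:main}
For every connected graph, every finite field and every placement of the $k$
messages, uniform algebraic gossip stops within
$\lceil 8\Delta(k+D+3\ln n)\rceil$ rounds with probability at least $1-1/n$.
This holds in both time models, and for each of \push, \pull\ and \ex.
\end{theorem}

The proof uses just one property of the protocol: a node with a helpful neighbor
has a fair chance of gaining rank. We state the argument under this assumption
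alone, so that it serves for both time models and for TAG. Time is divided into
\emph{steps}, and $Y_v(t)$ denotes the space of $v$ after $t$ steps.

\begin{theorem}\label{thm:general}
Let $H$ be a connected graph on $V$ with diameter $d$, and let $0<p\le1$. Assume
that each message can be decoded by some node at time $0$, and that for all
neighbors $u,v$ in $H$:
\begin{itemize}
\item[$(*)$] given any history after which $u$ is helpful to $v$, the rank of $v$
grows in the next step with probability at least $p$.
\end{itemize}
Then the protocol stops within $\lceil\frac4p(k+d+3\ln n)\rceil$ steps with
probability at least $1-1/n$.
\end{theorem}

\begin{proof}
Fix a message $x_j$ and a node $s$ that can decode it at time $0$. Define
\[
X_v(t)=
\begin{cases}
0 & \text{if } e_j\in Y_v(t),\\
2^{-\dim Y_v(t)} & \text{otherwise.}
\end{cases}
\]
A strictly larger space has at most half the potential. In particular, $X_v$
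never increases.

Let $u,v$ be neighbors in $H$, and condition on the first $t$ steps. If
$Y_u(t)\subseteq Y_v(t)$, then $X_v(t+1)\le X_v(t)\le X_u(t)$. Otherwise, by
$(*)$, the conditional expectation of $X_v(t+1)$ is at most
$(1-\frac p2)X_v(t)$. In both cases it is at most
$(1-\frac p2)X_v(t)+\frac p2X_u(t)$, and so
\begin{equation}\label{eq:edge}
\E X_v(t+1)\le\Bigl(1-\frac p2\Bigr)\E X_v(t)+\frac p2\,\E X_u(t).
\end{equation}

Let $\ell(v)$ be the distance from $s$ to $v$ in $H$. By induction on $t$,
\begin{equation}\label{eq:decay}
\E X_v(t)\le 2^{\ell(v)}\Bigl(1-\frac p4\Bigr)^t\qquad\text{for all } v.
\end{equation}
Indeed, $X_v(0)\le1$ and $X_s\equiv0$. For $v\ne s$, apply \eqref{eq:edge} to a
neighbor $u$ with $\ell(u)=\ell(v)-1$, and note that
$(1-\frac p2)+\frac p2\cdot\frac12=1-\frac p4$.

If $v$ cannot decode $x_j$, then $X_v(t)\ge2^{-k}$. Hence, for
$t\ge\frac4p(k+d+3\ln n)$, Markov's inequality gives
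\[
\Pr\bigl(e_j\notin Y_v(t)\bigr)\le 2^k\,\E X_v(t)\le e^{k+d-pt/4}\le n^{-3}.
\]
Summing over the $nk\le n^2$ pairs $(v,j)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $H=G$. In synchronous time, let a step be a
round. Whatever the history, a given node calls a given neighbor with
probability at least $1/\Delta$. Thus $u$ sends a packet to its neighbor $v$ with
at least this probability: the caller is $u$ for \push\ and \ex, and $v$ for
\pull. By Lemma~\ref{lem:helpful}, $(*)$ holds with $p=\frac1{2\Delta}$. In
asynchronous time, let a step be a timeslot. The caller wakes up with probability
$1/n$, so $(*)$ holds with $p=\frac1{2n\Delta}$. Since $n$ steps now make one
round, the bound in rounds is the same.
\end{proof}

\subsection{Optimality for Graphs of Constant Maximum Degree}

We next recover \cite[Theorem~3]{ABCL}, by the same counting as in that paper.
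In the lower bounds, here and in Section~\ref{sec:rr}, each message starts at
exactly one node.

\begin{corollary}\label{cor:constant}
If $\Delta=O(1)$, then with high probability uniform algebraic gossip takes
$\Theta(k+D)$ synchronous rounds and $O(k+D)$ asynchronous rounds.
\end{corollary}

\begin{proof}
Since $n\le(\Delta+1)^D$, we have $\ln n=O(D)$, and Theorem~\ref{thm:main} gives
both upper bounds. The sum of the ranks has to grow from $k$ to $nk$, and at most
$2n$ packets are sent per round. So at least $(n-1)k/(2n)\ge k/4$ rounds are
needed in either time model. Finally, some node is at distance at least $D/2$
from the source of $x_1$, and information moves at most one hop per synchronous
round.
\end{proof}

\section{TAG: \texorpdfstring{$k$}{k}-dissemination on a Spanning Tree}
\label{sec:tag}

The protocol TAG of \cite{ABCL} removes the factor $\Delta$ by directing the
calls along a tree. On its odd wakeups (\emph{Phase~1}), a node runs a spanning
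tree protocol $\cS$, in which every node except a root eventually chooses a
permanent parent. On its even wakeups (\emph{Phase~2}), a node that has a parent
calls it, and the two exchange RLNC packets. Let $t(\cS)$ be the round of TAG in
which the last parent is chosen, and let $d(\cS)$ be the diameter of the
resulting tree. Both may be random. The following is \cite[Theorem~4]{ABCL}.

\begin{theorem}\label{thm:tag}
In both time models, with probability at least $1-1/n$, TAG stops within
\[
t(\cS)+2\bigl\lceil 24\,(k+d(\cS)+3\ln n)\bigr\rceil\quad\text{rounds.}
\]
\end{theorem}

\begin{proof}
Condition on the history up to the end of round $t(\cS)$, and restart the clock
there. Let $H$ be the tree, and let a step consist of two rounds. By
Theorem~\ref{thm:general}, it suffices to verify $(*)$ with $p=1/6$.

Let $u,v$ be neighbors in $H$ whose spaces at the start of a step are
$A\not\subseteq B$, respectively. One of the two nodes is the child of the other.
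The child wakes up in both rounds of the step with probability $1$ in synchronous
time, and at least $(1-1/e)^2>1/3$ in asynchronous time. One of any two
consecutive wakeups belongs to Phase~2, so $u$ sends a packet to $v$ during the
step with probability at least $1/3$. The first such packet is drawn uniformly
from a space containing $A$. By Lemma~\ref{lem:helpful} it lies outside $B$ with
probability at least $1/2$, and then $v$ ends the step with rank greater than
$\dim B$.
\end{proof}

\subsection{Building the Tree by a Broadcast}

A broadcast protocol $\mathcal B$ spreads a single token from a root. It builds a
tree if each node takes as its parent the first node that gives it the token,
with ties broken arbitrarily. In synchronous time the depth of this tree grows by
at most one per round, so $d(\mathcal B)\le2t(\mathcal B)$.
Theorem~\ref{thm:tag} then gives $O(k+\log n+t(\mathcal B))$ rounds.

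The results of \cite{ABCL} on graphs of large weak conductance come from
combining the TAG bound with an analysis of the protocol of Censor-Hillel and
Shachnai \cite{CS}. That analysis does not involve coding, and we do not revisit
it.

\section{Optimal All-to-all Dissemination Using TAG}\label{sec:rr}

For completeness we derive the $\Theta(n)$ bound of \cite{ABCL}. Let $\BRR$ be
broadcast by round-robin gossip. We bound its running time by the argument of
\cite[Theorem~5]{ABCL}, taking into account that it gets only every second wakeup.

\begin{theorem}\label{thm:rr}
On every connected graph and in both time models, TAG with $\cS=\BRR$ stops within
$O(n)$ rounds with probability at least $1-2/n$. For $k=\Omega(n)$ this is order
optimal.
\end{theorem}

We need a well-known property of shortest paths; see \cite{FPRU,ABCL}.

\begin{lemma}\label{lem:degrees}
The degrees of the nodes on a shortest path add up to at most $3n$.
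\end{lemma}

\begin{proof}
Two nodes of the path with a common neighbor are at most two positions apart. So
every node of $G$ has at most three neighbors on the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Fix a node $v$ and a shortest path $v_0,\dots,v_\ell=v$ from the root. Once $v_i$
has the token, it passes it to all its neighbors within its next $2d_{v_i}$
wakeups. Form a list of $2d_{v_0}$ copies of $v_0$, then $2d_{v_1}$ copies of
$v_1$, and so on. By Lemma~\ref{lem:degrees} it has at most $6n$ entries, and $v$
has the token as soon as these entries have woken up one after another. In
synchronous time this takes at most $6n$ rounds.

In asynchronous time, extend the list arbitrarily to an infinite one. Each
timeslot wakes the next entry with probability $1/n$, whatever the past. So the
number $Z$ of entries passed in $16n$ rounds is binomial with parameters $16n^2$
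and $1/n$, and
\[
\Pr(Z<6n)\le2^{6n}\,\E\,2^{-Z}
=2^{6n}\Bigl(1-\frac1{2n}\Bigr)^{16n^2}\le e^{-2n}\le n^{-2}.
\]
Summing over $v$ shows that $t(\BRR)\le16n$ with probability at least $1-1/n$.
Since $k\le n$ and $d(\BRR)<n$, Theorem~\ref{thm:tag} gives the upper bound. The
count of packets in Corollary~\ref{cor:constant} does not depend on the graph or
on the choice of partners, and it gives the lower bound $k/4$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABCL}
C.~Avin, M.~Borokhovich, K.~Censor-Hillel, and Z.~Lotker.
\newblock Order optimal information spreading using algebraic gossip.
\newblock In \emph{PODC}, pages 363--372, 2011.
\newblock Theorem numbers refer to arXiv:1101.4372.

\bibitem{BAL}
M.~Borokhovich, C.~Avin, and Z.~Lotker.
\newblock Tight bounds for algebraic gossip on graphs.
\newblock In \emph{ISIT}, pages 1758--1762, 2010.

\bibitem{CS}
K.~Censor-Hillel and H.~Shachnai.
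\newblock Fast information spreading in graphs with large weak conductance.
\newblock In \emph{SODA}, pages 440--448, 2011.

\bibitem{DMC}
S.~Deb, M.~M\'edard, and C.~Choute.
\newblock Algebraic gossip: a network coding approach to optimal multiple rumor
mongering.
\newblock \emph{IEEE Transactions on Information Theory}, 52(6):2486--2507, 2006.

\bibitem{DDHE}
T.~K. Dikaliotis, A.~G. Dimakis, T.~Ho, and M.~Effros.
\newblock On the delay of network coding over line networks.
\newblock In \emph{ISIT}, 2009. arXiv:0910.3975.

\bibitem{FPRU}
U.~Feige, D.~Peleg, P.~Raghavan, and E.~Upfal.
\newblock Randomized broadcast in networks.
\newblock \emph{Random Structures and Algorithms}, 1(4):447--460, 1990.

\bibitem{H11}
B.~Haeupler.
\newblock Analyzing network coding gossip made easy.
\newblock In \emph{STOC}, pages 293--302, 2011. arXiv:1010.0558.

\bibitem{H12}
B.~Haeupler.
\newblock Tighter worst-case bounds on algebraic gossip.
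\newblock arXiv:1205.6961, 2012.

\bibitem{HKM}
B.~Haeupler, M.~Kim, and M.~M\'edard.
\newblock Optimality of network coding with buffers.
\newblock In \emph{ITW}, pages 533--537, 2011.

\bibitem{Topkis}
D.~M. Topkis.
\newblock Concurrent broadcast for information dissemination.
\newblock \emph{IEEE Transactions on Software Engineering}, SE-11(10), 1985.

\end{thebibliography}

\appendix
\section*{Appendix}
\subsection*{A sharper distance term}

Using \eqref{eq:edge} with a separate rate for each edge gives Haeupler's
refinement \cite[Theorem~2]{H12} for every field and in both time models. Nothing
above depends on it.

\begin{theorem}
For \ex, Theorem~\ref{thm:main} remains true with $D$ replaced by
$\min\{D,3n/\Delta\}$.
\end{theorem}

\begin{proof}
Let $N$ be the number of steps per round, so $N=1$ in synchronous time and $N=n$
in asynchronous time, and put $p=1/(2N\Delta)$. In the notation of the proof of
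Theorem~\ref{thm:general}, take a shortest path $s=v_0,\dots,v_\ell=v$ in $G$.
Considering only the calls made by $v_i$, we see that \eqref{eq:edge} holds for
the pair $(v_{i-1},v_i)$ with $p_i=1/(2Nd_{v_i})\ge p$ in place of $p$. Set
$w_0=1$ and $w_i=(1+p/p_i)\,w_{i-1}$. Then
\[
\Bigl(1-\frac{p_i}2\Bigr)w_i+\frac{p_i}2\,w_{i-1}
=\Bigl(1-\frac{p\,p_i}{2(p+p_i)}\Bigr)w_i
\le\Bigl(1-\frac p4\Bigr)w_i,
\]
so the induction used for \eqref{eq:decay} gives
$\E X_{v_i}(t)\le w_i(1-p/4)^t$. By Lemma~\ref{lem:degrees},
\[
\ln w_\ell\le\sum_{i=1}^{\ell}\frac{d_{v_i}}{\Delta}\le\min\{D,3n/\Delta\}.
\]
Markov's inequality and the sum over the pairs $(v,j)$ now apply as before.
\end{proof}

\end{document}
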